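# A short construction of cohomological arithmetic Chow rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Burgos Gil, Kramer and Kühn that the arithmetic Chow groups attached to abstract complexes of sheaves carry an intersection product and form a ring. The hypotheses are theirs, and the proof uses no products in higher $K$-theory. We also give a short proof that the height pairing for pre-log-log forms is well defined.

## 0. Introduction

**Background.** H. Gillet and C. Soulé [GS2] multiply arithmetic cycles by means of the $*$-product of Green currents. Their proof that the product respects rational equivalence uses a moving lemma for $K_1$-chains, and was completed by W. Gubler [Gu]. J. I. Burgos [B1], [B2] recognized the $*$-product as a refinement of the cup product with supports. J. I. Burgos Gil, J. Kramer and U. Kühn then replaced differential forms by any complex of sheaves that receives classes from a Gillet cohomology. The main theorem of their paper [BKK, §4.3] is that the resulting groups have an associative and commutative intersection product.

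**Motivation.** Their proof has three parts.

1. To multiply a $K_1$-chain by a cycle, it uses Loday products, Adams operations on higher $K$-groups, the Gersten–Quillen spectral sequence and higher Chern characters [BKK, §1].
2. To multiply Green objects, it develops a calculus of iterated complexes and computes homotopies on triple Čech coverings [BKK, §§2–3].
3. A separate argument treats complexes whose cohomology fails purity.

**Results.** We prove the same theorem (theorem 4.1) without these tools. The proof rests on three observations.

First, after one point is added to the real variety, Green objects become ordinary cohomology classes with support, and the $*$-product becomes their cup product.

Second, rational equivalences are boundaries of cycles on $X\times\mathbb P^1$, and these boundaries form an ideal by the projection formula. Only products of *cycles* occur.

Third, Chow's moving process never worsens an intersection. We can therefore leave a badly placed rational equivalence where it is and move the other factor. This step also absorbs the failure of purity.

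As a supplement we treat heights with respect to pre-log-log forms, replacing the case-by-case estimates of [BKK, §7.6] by one estimate for the sublevel sets of a polynomial. We do not revisit the functoriality or the computations on modular curves in [BKK].

**Relation with earlier work.** The definitions are those of [BKK], and the link between Green forms and cup products is Burgos's. Adding a point is a special case of Artin gluing. The class $\lambda(\Gamma)$ below is the first case of the regulator on Bloch's higher Chow groups [Bl], which Burgos Gil and Feliu [BF] use to build arithmetic Chow groups over fields. Lemma 3.7 is Chow's projection argument (see [R]) with the intermediate cycles kept under control, as in the moving lemmas for higher Chow groups. The proof of proposition 3.5 is the usual proof of Weil reciprocity, and the cut-off functions of section 5 are standard.

**Outline of the paper.** Section 1 lists the classical results we use. Section 2 constructs the $*$-product, section 3 treats rational equivalence, and section 4 proves the theorem. Section 5 contains the supplement.

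## 1. Background results

**Notations.** Let $(A,\Sigma,F_\infty)$ be an arithmetic ring [GS2] of finite Krull dimension, with fraction field $F$. Let $X$ be a regular scheme, flat and quasi-projective over $A$. We write $M=X_{\mathbb R}$ for the smooth real variety with complex points $\coprod_{\sigma\in\Sigma}X_\sigma(\mathbb C)$. The set of closed subsets of $M$ of codimension at least $p$ is $\mathcal Z^p$. For a cycle $y$ on $X$, we write $|y|\subset M$ for the support of $y_{\mathbb R}$.

**Chow groups.** On regular schemes, the identification $\mathrm{CH}^p_S(X)_{\mathbb Q}=\mathrm{Gr}^p_\gamma K_0^S(X)_{\mathbb Q}$ provides commutative, associative products
$$\mathrm{CH}^p_S(X)\otimes\mathrm{CH}^q_T(X)\longrightarrow\mathrm{CH}^{p+q}_{S\cap T}(X)_{\mathbb Q}$$
and functorial, multiplicative inverse images ([GS1], [S, ch. I]). They are compatible with change of support. Flat inverse images, restriction to a regular divisor, and products with a factor of codimension one are the usual operations. These operations and the identities among them do not require tensoring with $\mathbb Q$ [F, ch. 1–2, §20.1].

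For a closed subset $Y\subset M$ we put $\mathrm{CH}^p_Y(X)=\varinjlim\mathrm{CH}^p_S(X)$, the limit being over the closed $S\subset X$ with $S_{\mathbb R}\subset Y$.

**Gillet cohomology.** Fix a Gillet complex $\mathcal G$ on smooth real varieties, with cohomology $H^n_Y(V,p)$ vanishing in negative degrees. We use the following standard properties [G].

- **(G1)** The connecting morphism $\delta$ satisfies the Leibniz rule for cup products with supports. Projective morphisms have functorial direct images with supports. These commute with restriction to open subsets and satisfy the projection formula.
- **(G2)** $H^n_Y(V,p)=0$ for $n<2\operatorname{codim}Y$.
- **(G3)** There are cycle classes $\mathrm{cl}:\mathrm{CH}^p_Y(V)\to H^{2p}_Y(V,p)$, with $\mathrm{cl}(V)=1$. They are compatible with direct images by closed immersions, with smooth inverse images and, after tensoring with $\mathbb Q$, with products.
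- **(G4)** There is a natural homomorphism $c_1:\mathcal O(V)^*\to H^1(V,1)$. If $\iota:W\to V$ is a subvariety of codimension $p-1$ and $f\in k(W)^*$, there is a class $\mathrm{cl}(f)\in H^{2p-1}(V\setminus|\operatorname{div}f|,p)$ with $\delta\,\mathrm{cl}(f)=\mathrm{cl}(\operatorname{div}f)$. It equals $\iota_*c_1(f)$ where $W$ is smooth and $f$ is invertible.

The classes in (G4) are needed already to define the arithmetic Chow groups.

The product of a divisor with a subvariety $Z$ is compatible with $\mathrm{cl}$ integrally. Indeed, if the divisor contains $Z$, only its linear equivalence class matters, so we may assume that it does not. By (G2) we may then assume that it is $\operatorname{div}f$, and we apply $\delta$ to $c_1(f)\cup\mathrm{cl}(Z)=\mathrm{cl}(f|_Z)$.

## 2. Green objects

**$\mathcal G$-complexes.**

**Definition 2.1.** A *$\mathcal G$-complex* is a graded complex $\mathcal C=\mathcal C^*(*)$ of Zariski sheaves on $M$, together with a morphism $\mathfrak c:\mathcal G\to\mathcal C$ in the derived category, such that
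$$0\to\mathcal C(U\cup V)\to\mathcal C(U)\oplus\mathcal C(V)\to\mathcal C(U\cap V)\to0$$
is exact for all open $U,V$. We put $\mathrm{cl}_{\mathcal C}=\mathfrak c\circ\mathrm{cl}$.

A *$\mathcal G$-pairing* is a morphism of graded complexes of sheaves $\bullet:\mathcal C\otimes\mathcal C'\to\mathcal C''$ which is compatible, in the derived category, with the product of $\mathcal G$.

Pairings are *pseudo-associative* (resp. *pseudo-commutative*) if they are associative (resp. graded commutative) up to a homotopy of sheaves which vanishes whenever each argument is a global cocycle whose degree is twice its twist.

A *$\mathcal G$-algebra* is a $\mathcal G$-complex with a $\mathcal G$-pairing $\mathcal C\otimes\mathcal C\to\mathcal C$ and a unit, which represents $\mathfrak c(1)$.

**Definition 2.2.** Let $Y\subset M$ be closed and $U=M\setminus Y$. The group $\widehat H^p_Y(\mathcal C)$ consists of the pairs
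$$(\omega,g)\in\mathrm Z\mathcal C^{2p}(M,p)\oplus\mathcal C^{2p-1}(U,p),\qquad dg=\omega|_U,$$
modulo the pairs $(0,dh)$. Here $\mathrm Z$ denotes cocycles. A pair has a class $\mathrm{cl}(\omega,g)\in H^{2p}_Y(M,\mathcal C(p))$. We define
$$\mathrm b:H^{2p-1}(U,\mathcal C(p))\to\widehat H^p_Y(\mathcal C),\qquad \mathrm b[x]=(0,-x),$$
so that $\mathrm{cl}\circ\mathrm b=\delta$.

**Adding a point.** Let $M^+=M\sqcup\{o\}$, whose open subsets are those of $M$ and $M^+$ itself. Put $Y^+=Y\cup\{o\}$. A sheaf on $M^+$ is a sheaf $\mathcal F$ on $M$ together with a homomorphism $B\to\mathcal F(M)$. The group $B$ is both its stalk at $o$ and its group of global sections.

Let $\widehat{\mathcal C}_p$ be the complex on $M^+$ which restricts to $\mathcal C(p)[2p]$ on $M$ and whose global sections are $\mathrm Z\mathcal C^{2p}(M,p)$, placed in degree $0$. For a locally closed subset $T$, let $\mathbb Z_T$ be the constant sheaf on $T$ extended by zero.

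**Lemma 2.3.** *We have*
$$\widehat H^p_Y(\mathcal C)=\operatorname{Hom}_{D(M^+)}(\mathbb Z_{Y^+},\widehat{\mathcal C}_p)=H^0_{Y^+}(M^+,\widehat{\mathcal C}_p).$$

*Proof.* The sections of $\widehat{\mathcal C}_p$ compute its hypercohomology on every open set. For open subsets of $M$ this follows from the Mayer–Vietoris condition by the theorem of Brown and Gersten [BG]. For $M^+$ it holds because taking the stalk at $o$ is exact. So, if $K$ is a bounded complex of finite sums of sheaves $\mathbb Z_W$ with $W$ open, the derived morphisms $K\to\widehat{\mathcal C}_p$ are the homotopy classes of chain maps.

The sheaf $\mathbb Z_{Y^+}$ is resolved by $K_U=(\mathbb Z_U\,\epsilon_U\to\mathbb Z)$, with $d\epsilon_U=1$. A chain map $1\mapsto\omega$, $\epsilon_U\mapsto g$ is a pair as in definition 2.2. Since $\widehat{\mathcal C}_p$ has no global sections in degree $-1$, the null-homotopic maps are the pairs $(0,dh)$. ∎

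**The $*$-product.** A $\mathcal G$-pairing extends to $\widehat{\mathcal C}_p\otimes\widehat{\mathcal C}'_q\to\widehat{\mathcal C}''_{p+q}$, because a product of cocycles is a cocycle. For $\mathfrak g\in\widehat H^p_Y(\mathcal C)$ and $\mathfrak g'\in\widehat H^q_Z(\mathcal C')$, we define $\mathfrak g*\mathfrak g'\in\widehat H^{p+q}_{Y\cap Z}(\mathcal C'')$ as the cup product
$$\mathbb Z_{(Y\cap Z)^+}=\mathbb Z_{Y^+}\otimes^L\mathbb Z_{Z^+}\xrightarrow{\ \mathfrak g\otimes\mathfrak g'\ }\widehat{\mathcal C}_p\otimes^L\widehat{\mathcal C}'_q\longrightarrow\widehat{\mathcal C}''_{p+q}.$$

**Proposition 2.4.**

(i) *The $*$-product is compatible with change of support, with $\mathrm{cl}$ and with $\omega$.*

(ii) *It is associative for pseudo-associative pairings, and commutative for pseudo-commutative ones.*

(iii) *It is the product of [BKK]. That is, in the Čech complex of $U=M\setminus Y$ and $V=M\setminus Z$,*
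$$(\omega,g)*(\omega',g')=\bigl(\omega\bullet\omega',\ ((g\bullet\omega',\ \omega\bullet g'),\ -g\bullet g')\bigr).\tag{2.5}$$

(iv) *We have $\mathrm b(x)*\mathfrak g'=\mathrm b(x\bullet\mathrm{cl}\,\mathfrak g')$. Here $x\bullet\mathrm{cl}\,\mathfrak g'$, a class on $U$ with support in $Z\setminus Y$, is extended to $M\setminus(Y\cap Z)$ by excision.*

*Proof.* (i) The map $\mathrm{cl}$ is restriction to $M$, and $\omega$ is restriction to $o$.

(ii) The vanishing condition in definition 2.1 says exactly that the homotopy, extended by zero on the stalk at $o$, is a morphism of sheaves on $M^+$. The extended pairings are therefore associative (resp. commutative) in the symmetric monoidal category $D(M^+)$, and so are their cup products.

(iii) Evaluate the tensor product of the two chain maps on the generators $1\otimes1$, $\epsilon_U\otimes1$, $1\otimes\epsilon_V$, $-\epsilon_U\otimes\epsilon_V$ of $K_U\otimes K_V$.

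(iv) The map $\mathrm b$ is the connecting morphism for $Y^+\subset M^+$, so this is the Leibniz rule. It is also (2.5) with $(\omega,g)=(0,-x)$. ∎

## 3. Abstract arithmetic Chow groups

**Arithmetic cycles.**

**Definition 3.1.** Let $\widehat{\mathrm Z}^p(X,\mathcal C)$ be the group of pairs $(y,\mathfrak g)$, where $y$ is a cycle of codimension $p$ on $X$, $\mathfrak g\in\varinjlim_{Y\in\mathcal Z^p}\widehat H^p_Y(\mathcal C)$, and $\mathrm{cl}(\mathfrak g)=\mathrm{cl}_{\mathcal C}(y)$ in the limit. The group $\widehat{\mathrm{CH}}{}^p(X,\mathcal C)$ is its quotient by the elements
$$\widehat{\operatorname{div}}f=(\operatorname{div}f,\ \mathrm b(\mathrm{cl}_{\mathcal C}f)),$$
where $f\in k(W)^*$ and $W\subset X$ is integral of codimension $p-1$. We put $\zeta[y,\mathfrak g]=[y]\in\mathrm{CH}^p(X)$ and $\omega[y,\mathfrak g]=\omega(\mathfrak g)$.

**Definition 3.2.** For a closed subset $Y\subset M$, put
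$$\widehat{\mathrm Z}^p_Y=\widehat{\mathrm Z}^p_Y(\mathcal C)=\{(y,\mathfrak g)\in\mathrm{CH}^p_Y(X)\oplus\widehat H^p_Y(\mathcal C)\mid\mathrm{cl}_{\mathcal C}(y)=\mathrm{cl}(\mathfrak g)\}.$$

If $Y\in\mathcal Z^p$, the relations in $\mathrm{CH}^p_Y(X)$ come from subschemes $W$ with $W_{\mathbb R}=\emptyset$. So each $u\in\widehat{\mathrm Z}^p_Y$ has a class $[u]\in\widehat{\mathrm{CH}}{}^p(X,\mathcal C)$. Every class arises in this way for some $Y\in\mathcal Z^p$.

By (G3) and proposition 2.4 (i), the rule $(y,\mathfrak g)\cdot(z,\mathfrak g')=(y\cdot z,\mathfrak g*\mathfrak g')$ defines products
$$\widehat{\mathrm Z}^p_Y(\mathcal C)\otimes\widehat{\mathrm Z}^q_Z(\mathcal C')\longrightarrow\widehat{\mathrm Z}^{p+q}_{Y\cap Z}(\mathcal C'')_{\mathbb Q},$$
compatible with change of support.

**Lemma 3.3.** *If $(y,\mathfrak g)\in\widehat{\mathrm Z}^p_Y$, where $y$ is a cycle with $|y|\subset Y$, then $(y,\mathfrak g)$ comes from $\widehat{\mathrm Z}^p_{|y|}$.*

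*Proof.* Represent $\mathrm{cl}_{\mathcal C}(y)$ by some $\mathfrak g_0\in\widehat H^p_{|y|}$. Then $\mathfrak g-\mathfrak g_0$ has class zero with support in $Y$, so it equals $(d\eta,\eta)$ for a global section $\eta$. Take $\mathfrak g_0+(d\eta,\eta)$. ∎

**Boundaries.** Let $\pi:P=X\times\mathbb P^1\to X$ be the projection, $t$ the coordinate on $\mathbb P^1$, and $i_0,i_\infty$ the sections at $0$ and $\infty$. For a closed subset $S\subset P$, or a cycle with support $S$, put
$$E(S)=(i_0^{-1}S\cup i_\infty^{-1}S)_{\mathbb R}\subset M.$$

**Definition 3.4.** For $Y\in\mathcal Z^p$, let $B^p_Y=\varinjlim\mathrm{CH}^p_S(P)$, the limit being over the $S$ with $E(S)\subset Y$. For $\Gamma\in B^p_Y$ and $U=M\setminus Y$, put
$$\begin{aligned}
\mathrm{bd}\,\Gamma&=i_0^*\Gamma-i_\infty^*\Gamma\in\mathrm{CH}^p_Y(X),\\
\lambda(\Gamma)&=\pi_*(c_1(t)\cup\mathrm{cl}\,\Gamma)\in H^{2p-1}(U,p),\\
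\widehat{\mathrm{bd}}\,\Gamma&=(\mathrm{bd}\,\Gamma,\ \mathrm b(\mathfrak c\,\lambda(\Gamma))).
\end{aligned}$$

Over $U$, the set $S_{\mathbb R}$ avoids $t=0,\infty$. Thus $c_1(t)\cup\mathrm{cl}\,\Gamma$ is a class on $U\times\mathbb P^1$ by excision, and $\lambda$ makes sense.

**Proposition 3.5.** *Let $Y\in\mathcal Z^p$.*

(i) *For $\Gamma\in B^p_Y$ we have $\widehat{\mathrm{bd}}\,\Gamma\in\widehat{\mathrm Z}^p_Y$ and $[\widehat{\mathrm{bd}}\,\Gamma]=0$.*

(ii) *If $u\in\widehat{\mathrm Z}^p_Y$ and $[u]=0$, there are $Y'\in\mathcal Z^p$ containing $Y$ and $\Gamma\in B^p_{Y'}$ such that $u=\widehat{\mathrm{bd}}\,\Gamma$ in $\widehat{\mathrm Z}^p_{Y'}$.*

*Proof.* (i) We may assume that $\Gamma$ is integral. Put $W=\pi(\Gamma)$. If $\Gamma=W\times\mathbb P^1$, or if $\Gamma$ lies in one of the two sections, then $\mathrm{bd}\,\Gamma=0$ and $W_{\mathbb R}\subset Y$. Hence $\widehat{\mathrm{bd}}\,\Gamma=0$.

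Otherwise $W$ has codimension $p-1$, and $t|_\Gamma$ is non-zero and algebraic over $k(W)$. Let $Q$ be its minimal polynomial, of degree $n$, and let $f=(-1)^nQ(0)$ be its norm. We claim that $\widehat{\mathrm{bd}}\,\Gamma=\widehat{\operatorname{div}}f$. We have $\mathrm{bd}\,\Gamma=\pi_*\operatorname{div}(t|_\Gamma)=\operatorname{div}f$, so it remains to show that $\lambda(\Gamma)=\mathrm{cl}(f)$.

By (G2) we may enlarge $Y$ within $\mathcal Z^p$. We thus assume that $W'=W_{\mathbb R}\setminus Y$ is smooth, and that on $W'$ the coefficients of $Q$ are regular and $f$ is invertible. On $W'\times\mathbb P^1$, the function $\phi=Q(t)/(t-1)^n$ satisfies
$$\operatorname{div}\phi=\Gamma-n\{t=1\},\qquad\phi(0)=f,\qquad\phi(\infty)=1.$$
The divisors of $t$ and $\phi$ are disjoint, and the class
$$\delta(c_1(t)\cup c_1(\phi))=\mathrm{cl}(\operatorname{div}t)\cup c_1(\phi)-c_1(t)\cup\mathrm{cl}(\operatorname{div}\phi)$$
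vanishes when supports are forgotten. Pushing it forward to $W'$, and using $c_1(1)=0$, we get $c_1(f)=\pi_*(c_1(t)\cup\mathrm{cl}\,\Gamma)$. The direct image by $W'\to U$ now gives the claim.

(ii) Since $\mathcal Z^p$ is directed, $u$ becomes a finite sum of elements $\widehat{\operatorname{div}}f$ when $Y$ is enlarged. The closure $\Gamma_f$ of the graph of $f$ has $E(\Gamma_f)\in\mathcal Z^p$, and $\widehat{\operatorname{div}}f=\widehat{\mathrm{bd}}\,\Gamma_f$ by the claim. ∎

**Proposition 3.6.** *Let $Y\in\mathcal Z^p$ and $Y\cap Z\in\mathcal Z^{p+q}$. For $\Gamma\in B^p_Y$ and $v=(z,\mathfrak g)\in\widehat{\mathrm Z}^q_Z(\mathcal C')$, we have*
$$\widehat{\mathrm{bd}}\,\Gamma\cdot v=\widehat{\mathrm{bd}}(\Gamma\cdot\pi^*z)\quad\text{in }\widehat{\mathrm Z}^{p+q}_{Y\cap Z}(\mathcal C'')_{\mathbb Q}.$$
*In particular this product has class zero. The same holds when the boundary is the second factor.*

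*Proof.* The class $\Gamma\cdot\pi^*z$ lies in $(B^{p+q}_{Y\cap Z})_{\mathbb Q}$. Since $i_0^*$ and $i_\infty^*$ are multiplicative, $\mathrm{bd}(\Gamma\cdot\pi^*z)=\mathrm{bd}\,\Gamma\cdot z$.

The direct image that defines $\lambda(\Gamma\cdot\pi^*z)$ can be taken with support in $Z\setminus Y$. By excision it can then be computed over $M\setminus Y$. There it is
$$\pi_*(c_1(t)\cup\mathrm{cl}\,\Gamma\cup\pi^*\mathrm{cl}\,z)=\lambda(\Gamma)\cup\mathrm{cl}\,z,$$
by (G3) and the projection formula. Proposition 2.4 (iv) gives the equality of the second components.

For the last assertion, apply this to the transposed pairing, which is again a $\mathcal G$-pairing. ∎

**The moving lemma.**

**Lemma 3.7.** *Let $z$ be a cycle of codimension $q$ on $X$, and $\mathcal T$ a finite set of closed subsets of $M$. There is a cycle $\Gamma$ of codimension $q$ on $P$, with no component in the two sections, such that for all $T\in\mathcal T$*
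$$\begin{aligned}
\operatorname{codim}(|z-\mathrm{bd}\,\Gamma|\cap T)&\ge q+\operatorname{codim}T,\\
\operatorname{codim}(E(\Gamma)\cap T)&\ge\min\{\operatorname{codim}(|z|\cap T),\ q+\operatorname{codim}T\}.
\end{aligned}$$

*Proof.* It suffices to construct $\Gamma$ over $F$ and take its closure. We use induction on the excess of $z$, the least $e\ge0$ such that $\operatorname{codim}(|z|\cap T)+e\ge q+\operatorname{codim}T$ for all $T$. If $e=0$, take $\Gamma=0$. Otherwise we may assume by linearity that $z$ is a subvariety $Z$ of a component $V\subset\mathbb P^N_F$ of $X_F$. Let $n=\dim V$.

We check dimensions on the complex varieties $V_\sigma$. A non-empty Zariski open condition on complex matrices is satisfied by some rational matrix. So the general choices below can be made over $\mathbb Q$, for all $\sigma$ and $T$ at once.

Let $\rho:\overline V\to\mathbb P^n$ be a general linear projection. It is finite, and it is flat on the smooth variety $V$. Put $C=\rho(\overline Z)$, and write $\rho^*C=Z+R$ on $V$, with $R$ effective. Every point $x\in|R|$ is of one of two kinds:

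- (a) $\rho(x)=\rho(x')$ for some $x'\in\overline Z$ different from $x$;
- (b) $x\in Z$, and $\rho$ is ramified at $x$.

Indeed, otherwise $x$ is the only point of $\overline Z$ in its fibre and $\rho$ is étale at $x$. Then $\overline Z\to C$ is an isomorphism near $\rho(x)$, so $\rho^{-1}C=Z$ near $x$ and $x\notin|R|$.

Identifying two given distinct points imposes $n$ conditions on $\rho$. So, for general $\rho$, the points of $T$ of kind (a) form a set of dimension at most $\dim T+\dim Z-n=\dim T-q$. Moreover, a general $\rho$ is étale at a chosen point of each component of $Z\cap T$. Therefore
$$\operatorname{codim}(|R|\cap T)\ge\min\{\operatorname{codim}(|z|\cap T)+1,\ q+\operatorname{codim}T\}.\tag{3.8}$$

For general $\tau\in\mathrm{GL}_{n+1}$, the same count gives $\dim(\tau C\cap\rho(T))\le\dim T-q$. Hence $\rho^*\tau C$ has excess zero. The map $t\mapsto1+t\tau\in\mathrm{PGL}_{n+1}$ is regular at $0$ and $\infty$, with values $1$ and $\tau$. Let $\Gamma_1$ be the flat inverse image on $V\times\mathbb P^1$ of the closure of the family $(1+t\tau)C$. Then
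$$Z-\mathrm{bd}\,\Gamma_1=\rho^*\tau C-R,\qquad E(\Gamma_1)=|Z|\cup|R|\cup|\rho^*\tau C|.$$
By (3.8), $R$ has smaller excess than $Z$, so induction provides a cycle $\Gamma_R$ for $R$. Again by (3.8), $\Gamma=\Gamma_1-\Gamma_R$ has both properties. ∎

**Corollary 3.9.** *Let $Z\in\mathcal Z^q$, $v\in\widehat{\mathrm Z}^q_Z$, and let $\mathcal T$ be as above. There are $Z',Z''\in\mathcal Z^q$ with $Z\cup Z'\subset Z''$, and elements $v'\in\widehat{\mathrm Z}^q_{Z'}$ and $\Gamma\in B^q_{Z''}$, such that $v=v'+\widehat{\mathrm{bd}}\,\Gamma$ in $\widehat{\mathrm Z}^q_{Z''}$ and, for all $T\in\mathcal T$,*
$$\begin{aligned}
\operatorname{codim}(Z'\cap T)&\ge q+\operatorname{codim}T,\\
\operatorname{codim}(Z''\cap T)&\ge\min\{\operatorname{codim}(Z\cap T),\ q+\operatorname{codim}T\}.
\end{aligned}$$

*Proof.* Write $v=(z,\mathfrak g)$, and apply lemma 3.7 to $z$ and $\mathcal T\cup\{M\}$. Put $Z'=|z-\mathrm{bd}\,\Gamma|$ and $Z''=Z\cup E(\Gamma)$. Then apply lemma 3.3 to $v-\widehat{\mathrm{bd}}\,\Gamma$. ∎

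## 4. Arithmetic intersection pairing

**Theorem 4.1** (Burgos Gil–Kramer–Kühn). *Let $\bullet:\mathcal C\otimes\mathcal C'\to\mathcal C''$ be a $\mathcal G$-pairing.*

(i) *There is a unique pairing*
$$\widehat{\mathrm{CH}}{}^p(X,\mathcal C)\otimes\widehat{\mathrm{CH}}{}^q(X,\mathcal C')\longrightarrow\widehat{\mathrm{CH}}{}^{p+q}(X,\mathcal C'')_{\mathbb Q}$$
*such that $[y,\mathfrak g_y]\cdot[z,\mathfrak g_z]=[y\cdot z,\mathfrak g_y*\mathfrak g_z]$ whenever $y_F$ and $z_F$ meet properly. Here the two arithmetic cycles are lifted in any way to $\widehat{\mathrm Z}^p_{|y|}$ and $\widehat{\mathrm Z}^q_{|z|}$.*

(ii) *We have $\zeta(\alpha\cdot\beta)=\zeta(\alpha)\cdot\zeta(\beta)$ and $\omega(\alpha\cdot\beta)=\omega(\alpha)\bullet\omega(\beta)$.*

(iii) *Pseudo-associative pairings give associative products, and pseudo-commutative pairings give commutative products. In particular, if $\mathcal C$ is a $\mathcal G$-algebra with both properties, then $\widehat{\mathrm{CH}}{}^*(X,\mathcal C)_{\mathbb Q}$ is a commutative, associative $\mathbb Q$-algebra with unit, in which $\operatorname{Ker}\zeta$ and $\operatorname{Ker}\omega$ are ideals.*

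(iv) *If $p=1$ or $q=1$, the pairing exists without tensoring with $\mathbb Q$. The identities of (iii) hold integrally when every product in them has a factor of codimension one. Thus, for $\mathcal C$ as in (iii) and $\alpha,\beta$ of codimension one, $\alpha\gamma=\gamma\alpha$ and $\alpha(\beta\gamma)=\beta(\alpha\gamma)$ hold integrally for every $\gamma$.*

*Proof.* Call $(u,v)\in\widehat{\mathrm Z}^p_Y(\mathcal C)\times\widehat{\mathrm Z}^q_Z(\mathcal C')$ *admissible* if $Y\in\mathcal Z^p$, $Z\in\mathcal Z^q$ and $Y\cap Z\in\mathcal Z^{p+q}$. By corollary 3.9, any two classes $\alpha,\beta$ have admissible representatives. We wish to put $\alpha\cdot\beta=[u\cdot v]$.

Suppose that $(u,v)$ is admissible and $[u]=0$. By proposition 3.5, $u$ is a boundary in $\widehat{\mathrm Z}^p_{Y'}$ for some $Y'\in\mathcal Z^p$ containing $Y$. Apply corollary 3.9 to $v$ and $\mathcal T=\{Y,Y'\}$. Both $Y'\cap Z'$ and $Y\cap Z''$ then lie in $\mathcal Z^{p+q}$, and
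$$[u\cdot v]=[u\cdot v']+[u\cdot\widehat{\mathrm{bd}}\,\Gamma].$$
Both terms vanish by proposition 3.6, applied with the supports $(Y',Z')$ and $(Y,Z'')$ respectively. By symmetry, $[v]=0$ also implies $[u\cdot v]=0$.

Now let $(u_1,v_1)$ and $(u_2,v_2)$ be admissible representatives of $(\alpha,\beta)$. By corollary 3.9, $\beta$ has a representative $v_3$ that is admissible with both $u_1$ and $u_2$. Applying the preceding paragraph to differences, taken with the union of the supports, we get
$$[u_1\cdot v_1]=[u_1\cdot v_3]=[u_2\cdot v_3]=[u_2\cdot v_2].$$
So the product is well defined. It is bilinear, since a representative of one factor can be made admissible with finitely many representatives of the other. By lemma 3.3, the formula in (i) determines it. This proves (i), and (ii) follows from proposition 2.4 (i).

For (iii), use corollary 3.9 to represent three classes, of codimensions $p,q,r$, by $u,v,w$ with supports $Y\in\mathcal Z^p$, $Z\in\mathcal Z^q$, $W\in\mathcal Z^r$ such that
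$$Y\cap Z\in\mathcal Z^{p+q},\qquad Z\cap W\in\mathcal Z^{q+r},\qquad Y\cap Z\cap W\in\mathcal Z^{p+q+r}.$$
The two triple products are then $[(u\cdot v)\cdot w]$ and $[u\cdot(v\cdot w)]$. They agree by proposition 2.4 (ii) and the associativity of the product of cycles. Commutativity follows in the same way. The unit is the class of $([X],(1,0))\in\widehat{\mathrm Z}^0_M$, and the kernels are ideals by (ii).

Rational coefficients entered only through products of cycles and their classes. In the situation of (iv), each such product, including $\Gamma\cdot\pi^*z$ in proposition 3.6, has a factor of codimension one. By section 1, the argument is then valid integrally. ∎

## 5. Arithmetic Chow rings with pre-log-log forms

**Pre-log-log forms.** Let $D\subset M$ be a normal crossing divisor, given by $t_1\cdots t_k=0$ in small local coordinates. We take all coordinates to be algebraic functions. For $j\le k$ put $\ell_j=\log(1/|t_j|)$ and $\xi_j=dt_j/(t_j\ell_j)$, and for $j>k$ put $\xi_j=dt_j$.

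A smooth form on $M\setminus D$ has *log-log growth* if its coefficients in the frame $\xi,\bar\xi$ are $O(L)$, where $L=\prod_{j\le k}(\log\ell_j)^m$ for some $m$. It is *pre-log-log* if its images under $\partial$, $\bar\partial$ and $\partial\bar\partial$ also have log-log growth. Such forms are locally integrable, since $\int^\infty(\log\ell)^m\ell^{-2}\,d\ell<\infty$. By the Schwarz lemma, these conditions are preserved by maps under which the preimage of $D$ lies in a normal crossing divisor.

Take for $\mathcal G$ the Deligne complex $\mathcal D_{\log}$ of [B2]. The complex $\mathcal D_{\rm pre}$ of [BKK, §7.4] is the Deligne complex of the sheaf of forms that are pre-log-log along $D$ and satisfy the analogous logarithmic bounds at infinity. It contains $\mathcal D_{\log}$, and partitions of unity on compactifications give the Mayer–Vietoris condition. Like the Deligne complex of any Dolbeault algebra, it is commutative and pseudo-associative [B2]. So theorem 4.1 makes $\widehat{\mathrm{CH}}{}^*(X,\mathcal D_{\rm pre})_{\mathbb Q}$ a ring.

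In twist $p$, its elements of degrees $2p-1$ and $2p$ are forms of types $(p-1,p-1)$ and $(p,p)$. The differential between them is $d_{\mathcal D}=-2\partial\bar\partial$, and in these degrees the product with an element of even degree is the wedge product.

**Basic Green forms.** From now on $M$ is projective of dimension $d$, and $p+q=d+1$. Let $z$ be a cycle of codimension $q$ such that $Z=|z|$ has no component in $D$. We call a Green object $\mathfrak g_z=(\omega_z,g_z)$ for $z$ *basic* if it satisfies two conditions.

First, on an embedded resolution $\nu:\widetilde M\to M$ of $Z$ and $D$, we have locally
$$\nu^*g_z=\sum\alpha_i\log(1/|w_i|)+\beta.$$
Here the $w_i=0$ are the components of $\nu^{-1}Z$, the $\alpha_i$ are smooth, and $\beta$ is pre-log-log.

Second, the residue equation
$$\int_Mg_z\wedge d_{\mathcal D}\eta=\int_M\omega_z\wedge\eta-(2\pi i)^q\int_z\eta\tag{5.1}$$
holds for smooth $(p-1,p-1)$-forms $\eta$ with compact support in $M\setminus D$.

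The classical construction of Green forms provides basic Green objects ([GS2, 1.3.5], [B1]).

**Lemma 5.2.** *If $\theta$ is a $(p,p)$-form with log-log growth, then $g_z\wedge\theta$ is locally integrable.*

*Proof.* We work on a small polydisc of $\widetilde M$ and omit $\nu^*$. The form $\beta\wedge\theta$ has log-log growth. By the Cauchy–Schwarz inequality, $\alpha_i\log(1/|w_i|)\wedge\theta$ is bounded by a constant times a sum of measures
$$L\,\log(1/|w_i|)\,|\xi_I\wedge dw_J|^2,\qquad \#I=p,\quad\#J=d-p.$$
Now $Lx\le L^3+x^{3/2}$, and $L^3|\xi_I\wedge dw_J|^2$ has log-log growth. So it suffices to integrate $\log(1/|w_i|)^{3/2}|\xi_I\wedge dw_J|^2$.

Since $\dim Z=p-1$, a non-zero polynomial $f(t_I)$ vanishes on $Z$ in the chart. Below, $j$ ranges over the elements of $I$ with $j\le k$. As $Z$ has no component in $D$, we may divide $f$ by powers of the $t_j$ and assume that $f_j=f|_{t_j=0}$ is non-zero for each $j$.

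After scaling, $|f|\le|w_i|$. The algebraic map $(t_I,w_J)$ has a bounded number of non-critical points in each fibre. By a change of variables, our integral is therefore at most a constant times
$$\int\bigl|\log|f|\bigr|^{3/2}d\mu,$$
where $\mu$ is the finite measure $|\xi_I|^2$ on a polydisc in $\mathbb C^p$. It is enough to prove that
$$\mu\{|f|<e^{-s}\}=O(s^{-2})\qquad(s\to\infty).$$

There is a $\kappa>0$ such that the sets $\{|f|<\varepsilon\}$ and $\{|f_j|<\varepsilon\}$ have Lebesgue measure $O(\varepsilon^\kappa)$ in their polydiscs. Choose $0<c'<c<1$ with $2pc<\kappa$ and $2pc'<\kappa c$. We cover $\{|f|<e^{-s}\}$ by three pieces.

- All $\ell_j\le cs$. The density of $\mu$ is $O(e^{2pcs})$, so the measure is $O(e^{(2pc-\kappa)s})$.
- One $\ell_j$ exceeds $cs$ and the others are at most $c's$. Then $|f_j|=O(e^{-cs})$. Integrating out $t_j$, the measure is $O(e^{(2pc'-\kappa c)s})$.
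- Two of the $\ell_j$ exceed $c's$. The measure is $O(s^{-2})$, because $\int_{c's}^\infty\ell^{-2}d\ell=O(s^{-1})$. ∎

**Lemma 5.3.** *Equation (5.1) holds for every pre-log-log form $\eta$ of type $(p-1,p-1)$.*

*Proof.* We may assume that $\eta$ is supported in a chart. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_R=\prod_{j\le k}\chi(R^{-1}\log\ell_j)$. In the frame $\xi,\bar\xi$, the coefficients of $\partial\chi_R$, $\bar\partial\chi_R$ and $\partial\bar\partial\chi_R$ are bounded uniformly in $R\ge1$.

Apply (5.1) to $\chi_R\eta$ and let $R\to\infty$. Dominated convergence applies on the left by lemma 5.2. It applies on the right because forms with log-log growth are integrable on $M$ and on a resolution of $Z$. ∎

The same cut-off proves Stokes' theorem for pre-log-log forms. Hence an element $(0,\gamma)$ of $\widehat H^{d+1}_\emptyset(\mathcal D_{\rm pre})$ has a well-defined integral $\int_M\gamma$.

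**Push-forward of a $*$-product.**

**Theorem 5.4.** *Let $\mathfrak g_y=(\omega_y,g_y)\in\widehat H^p_Y(\mathcal D_{\rm pre})$, with $Y\cap Z=\emptyset$. Then*
$$\int_M\mathfrak g_y*\mathfrak g_z=\int_M\omega_y\wedge g_z+(2\pi i)^q\int_zg_y.$$

*Proof.* Choose a smooth $F_\infty$-invariant real function $\sigma$ equal to $1$ near $Z$ and to $0$ near $Y$. Put $\eta=\sigma g_y$. Since $g_y-\eta$ vanishes near $Z$, the forms $\eta$ and
$$\gamma=\eta\wedge\omega_z+(\omega_y-d_{\mathcal D}\eta)\wedge g_z$$
are pre-log-log on $M$. Put $h=-(g_y-\eta)\bullet g_z$ on $M\setminus Y$ and $h'=\eta\bullet g_z$ on $M\setminus Z$. Then
$$d_{\mathcal D}h=g_y\wedge\omega_z-\gamma,\qquad d_{\mathcal D}h'=\omega_y\wedge g_z-\gamma,\qquad h-h'=-g_y\bullet g_z.$$
By (2.5), this says that $\mathfrak g_y*\mathfrak g_z=(0,\gamma)$. Integrating $\gamma$ and applying lemmas 5.2 and 5.3 gives the formula. ∎

**Height pairings.** Let $A$ be the ring of integers of a number field, and let $\varphi:X\to\operatorname{Spec}A$ be projective. Integrals are now taken separately for each complex embedding. The rule
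$$\varphi_*[x,(0,\gamma)]=\Bigl[\varphi_*x,\ (2\pi i)^{-d}\int_M\gamma\Bigr]$$
defines a map $\widehat{\mathrm{CH}}{}^{d+1}(X,\mathcal D_{\rm pre})\to\widehat{\mathrm{CH}}{}^1(\operatorname{Spec}A)$. It respects the relations $\widehat{\operatorname{div}}f$ because these come from $\mathcal D_{\log}$, where the rule is the classical direct image [B2].

Represent $\alpha\in\widehat{\mathrm{CH}}{}^p(X,\mathcal D_{\rm pre})$ by $(y,\mathfrak g_y)\in\widehat{\mathrm Z}^p_{|y|}$ with $|y|\cap Z=\emptyset$. The height pairing of [BKK, §7.7] is
$$(\alpha\mid z)=\Bigl[\varphi_*(y\cdot z),\ (2\pi i)^{1-p}\int_zg_y\Bigr]\in\widehat{\mathrm{CH}}{}^1(\operatorname{Spec}A)_{\mathbb Q}.$$

**Corollary 5.5.** *We have*
$$(\alpha\mid z)=\varphi_*(\alpha\cdot[z,\mathfrak g_z])-\Bigl[0,\ (2\pi i)^{-d}\int_M\omega(\alpha)\wedge g_z\Bigr].$$
*In particular, $(\alpha\mid z)$ does not depend on the representative of $\alpha$.*

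*Proof.* The formula is theorem 5.4. By theorem 4.1, its right-hand side depends on $(y,\mathfrak g_y)$ only through $\alpha$. ∎
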